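\documentclass{lmcs}
\pdfoutput=1

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ninf}{\NN_\infty}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\ECT}{\mathbf{ECT}}
\newcommand{\SC}{\mathbf{SC}}
\newcommand{\cH}{\check{H}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\limone}{\operatorname{lim}^1}

\begin{document}

\title{The cohomology of metric spaces under Church's thesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We compute the cohomology, in the sense of homotopy type theory, of complete separable metric spaces under extended Church's thesis. With countable coefficients it vanishes in all degrees above one, whatever the geometry of the space. In degree one it is a \(\limone\) group, which is non zero as soon as the coefficients are non zero and the space has a non isolated point. For such spaces the Kreisel--Lacombe--Shoenfield--Tseitin continuity theorem therefore holds for maps into \(K(G,n)\) precisely when \(n \neq 1\). The counterexample, which gives a family of two element sets over the real line that is not locally trivial, needs only extended Church's thesis and Markov's principle. The vanishing theorem also uses choice for double negation stable sets of numbers. Both results hold outright for the cohomology of the effective topos, where vanishing extends to all finite types. We also prove Rice's theorem in every dimension.
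\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

In recursive mathematics every function from a complete separable metric space to \(\NN\) is locally constant. This is the continuity theorem of Kreisel, Lacombe and Shoenfield \cite{kls} and Tseitin \cite{tseitin}. In homotopy type theory (HoTT) \cite{hottbook} a function can take values in a higher type, and a family of sets is an example of such a function, so the question of continuity arises again in each dimension. The basic codomains to test are the Eilenberg--Mac Lane spaces, and the maps into these make up the cohomology groups
\[
  H^n(X; G) := \| X \to K(G, n) \|_0 .
\]
This definition sees only the underlying set of \(X\), and measures the failure of the axiom of choice over it \cite{blass}. Under axioms that make sets behave like spaces, it recovers topological invariants \cite{shulman, ssd}. For example, in synthetic Stone duality \(H^1(X; \ZZ)\) vanishes for Cantor space and for the unit interval. Church's thesis is also consistent with univalence \cite{swanuemura}, and by a theorem of Swan \cite{swan} so is its extension to partial functions with \(\neg\neg\)-stable domain, which is the form used to prove the continuity theorem. One might expect it to have the same effect on cohomology.

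We will show that its effect is very different. Let \(X\) be a complete separable metric space and \(G\) a non zero countable abelian group, and write \(X_k\) for the set of points computed by a program with index at most \(k\). Under the axioms of Section~\ref{sec:review} we prove that
\[
  H^1(X; G) \cong \limone_k G^{X_k}
  \qquad\text{and}\qquad
  H^n(X; G) = 0 \quad\text{for all } n \geq 2
\]
(Theorem~\ref{thm:vanishing}). We then show that for any non isolated point of \(X\) there is a class in \(H^1(X; G)\) that is non zero on every ball around that point (Corollary~\ref{cor:failure}). So continuity fails in exactly one dimension. Both Cantor space and the real line have non trivial double covers, whereas the Euclidean \(2\)-sphere has no second cohomology. Along the way we extend Rice's theorem to all dimensions, and use it to realise the cohomology of any finite complex by a set.

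Our arguments build on two ideas from computability theory. The counterexample is in the spirit of Friedberg's semidecidable set that is not open \cite{friedberg}. Filtering a space by the size of programs, and using finitely many self referential programs at each level, is due to Hoyrup and Rojas \cite{hoyruprojas}, who characterised semidecidable properties in this way. The closest precursor of the vanishing theorem is Kihara's result \cite{kihara}, based on a construction of Orevkov \cite{orevkov}, that Euclidean spaces have covering dimension at most one when weak K\"onig's lemma fails. That result bears only on classes that come from metric open covers, and our counterexample shows that not all classes do. Cohomology in realizability models has also been used by Maruyama \cite{maruyama} to distinguish higher toposes, and by Swan \cite{swantalk} to study countable choice. We know the latter work only from the description in \cite{maruyama}.

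\section{Review of Church's thesis and cohomology}
\label{sec:review}

We work in HoTT with truncations and Eilenberg--Mac Lane spaces. We abbreviate \(\neg\neg\)-stable to \emph{stable}. We write \(\varphi_e\) for the \(e\)th partial computable function and \(W_e\) for its domain, and we encode tuples, finite sets and rationals as numbers without comment. Throughout the paper we assume the following two axioms, which are jointly consistent with univalence by \cite[Section 6]{swan}.
\begin{description}
\item[\(\MP\)] Every semidecidable proposition is stable.
\item[\(\ECT\)] For every stable \(D \subseteq \NN\) and every \(f : D \to \NN\) there merely exists \(i\) such that \(\varphi_i(e) = f(e)\) for all \(e \in D\). We say that \(i\) \emph{tracks} \(f\).
\end{description}
Thus to show that a search terminates it suffices to refute the contrary, and in doing so we may use finitely many instances of excluded middle. We will indicate explicitly where we use a third axiom, \emph{stable choice}, which includes countable choice.
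\begin{description}
\item[\(\SC\)] For every stable \(D \subseteq \NN\), every \(k\) and every family \(B\) of \(k\)-types over \(D\), we have \((\prod_{e : D} \| B_e \|) \to \| \prod_{e : D} B_e \|\).
\end{description}

\noindent
A set is \emph{countable} if it is in bijection with a decidable subset of \(\NN\). We identify a countable group with such a subset, so that its operations are computable by \(\ECT\). Until Section~\ref{sec:failure} we fix a countable abelian group \(G\).

For a family \(\mathcal{G}\) of abelian groups over \(X\) one defines \(H^n(X; \mathcal{G}) := \| \prod_{x : X} K(\mathcal{G}_x, n) \|_0\). We need two standard facts; see \cite{highergroups, ext}.
\begin{enumerate}
\item \label{it:em} For \(n \geq 1\), a pointed \((n-1)\)-connected \(n\)-type \(A\) is canonically equivalent to \(K(\pi_n A, n)\).
\item \label{it:les} A short exact sequence of families of abelian groups over \(X\) induces a long exact sequence in cohomology.
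\end{enumerate}
We call a set \(Y\) \emph{acyclic} if \(H^n(Y; G) = 0\) for all \(n \geq 1\). The next lemma is the usual comparison with \v{C}ech cohomology.

\begin{lem}
  \label{lem:cech}
  Let \(Y \to X\) be a surjection of sets, and let \(Y_p\) be the set of \((p+1)\)-tuples from \(Y\) with a common image. Suppose that each \(Y_p\) and each fibre of \(Y_p \to X\) is acyclic. Then \(H^*(X; G)\) is the cohomology of the complex \(G^{Y_0} \to G^{Y_1} \to \cdots\), whose differential \(\delta\) is the alternating sum over faces.
\end{lem}

\begin{proof}
  Write \(F^p_x\) for the fibre of \(Y_p\) over \(x\), and put \(\mathcal{C}^p_x := G^{F^p_x}\). The sequence \(0 \to G \to \mathcal{C}^0_x \to \mathcal{C}^1_x \to \cdots\) is exact, since any element of \(F^0_x\) provides a contraction. For \(i \leq n\) the \(i\)th homotopy group of \(F^p_x \to K(G, n)\) is \(H^{n-i}(F^p_x; G)\), so by (\ref{it:em}) this type is \(K(\mathcal{C}^p_x, n)\). Hence \(H^n(X; \mathcal{C}^p) \cong H^n(Y_p; G)\), which is \(G^{Y_p}\) for \(n = 0\) and zero otherwise. We thus have an acyclic resolution of \(G\), and by (\ref{it:les}) its sections compute \(H^*(X; G)\).
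\end{proof}

\begin{defi}
  A \emph{numbering} of a set \(X\) with stable equality is a surjection \(\nu : D \to X\) from a stable subset \(D \subseteq \NN\). We call \(e \in D\) a \emph{code} for \(\nu(e)\). A tuple is \emph{coherent} if its entries are codes for a single point. We write \(D_n\) for the set of coherent \((n+1)\)-tuples, \(C^n\) for \(G^{D_n}\), and \(\cH^n(\nu; G)\) for the cohomology of the complex \(C^\bullet\).
\end{defi}

\begin{prop}
  \label{prop:comparison}
  Assume \(\SC\). Then stable subsets of \(\NN\) are acyclic, and \(H^n(X; G) \cong \cH^n(\nu; G)\) for every numbering \(\nu\) of \(X\).
\end{prop}

\begin{proof}
  For \(n \geq 1\) the type \(K(G, n)\) is connected. Given a map \(f\) into it from a stable subset of \(\NN\), we can therefore apply \(\SC\) to the family of types \(f(e) = \ast\). This proves the first claim. The second follows by Lemma~\ref{lem:cech}, since each \(D_p\) and each of its fibres over \(X\) is stable.
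\end{proof}

\begin{rem}
  \label{rem:eff}
  Our results about \(\cH^n\) concern only sets, and so hold in the effective topos \cite{hyland, vanoosten}, which satisfies \(\MP\), \(\ECT\), and \(\SC\) for families of sets. They then compute the ordinary cohomology of that topos. Indeed, for a numbering defined in the empty context the objects \(D_n\) are projective, so the free abelian groups \(\ZZ[D_\bullet]\) form a projective resolution of \(\ZZ[X]\). Since \(1\) is also projective, \(\operatorname{Ext}^n(\ZZ[X], G)\) is the group of global sections of \(\cH^n(\nu; G)\).

  For higher types, \(\SC\) reflects the fact that these objects remain projective in the higher exact completions considered in \cite{maruyama}, among them the effective \(\infty\)-topos of Anel, Awodey and Barton. We treat it as an axiom, and do not construct a model of HoTT with \(\SC\) here.
\end{rem}

\section{Cocycles on finite sets of codes}
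\label{sec:finite}

The aim of this section is to reduce the computation of \(\cH^n\) to a question about finitely many programs at a time. Fix a numbering \(\nu : D \to X\). For a finite set \(S \subseteq \NN\), let \(C^n(S)\) be the group of functions \(D_n \cap S^{n+1} \to G\). Note that we cannot in general decide which elements of \(S\) are codes. We also put \(C^{-1}(S) := G\), with \(\delta\) sending an element to the corresponding constant function.

\begin{defi}
  Fix \(n \geq 0\), and regard \(\varphi_i\) as a partial function on \((n+1)\)-tuples.
  \begin{enumerate}
  \item We say \(i\) is a \emph{cocycle on \(S\)} if \(\varphi_i\) restricts to a cocycle in \(C^n(S)\).
  \item We say \(i\) is \emph{verified on} a finite set \(F\) if \(\varphi_i\) converges to an element of \(G\) on \emph{all} \((n+1)\)-tuples from \(F\), and satisfies the cocycle identity on \emph{all} \((n+2)\)-tuples from \(F\).
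  \end{enumerate}
\end{defi}

\noindent
Being verified is semidecidable. If \(i\) is a cocycle on \(S\), and \(F \subseteq S\) consists of codes for a single point, then \(i\) is verified on \(F\). We will exploit this with programs that imitate one point until verification occurs, and afterwards go on to compute different points.

\begin{defi}
  The numbering \(\nu\) is \emph{finitely \(n\)-acyclic} if there are
  \begin{enumerate}
  \item a function assigning to each finite \(S\) and each \(i\) a finite set \(E(S, i) \supseteq S\), and
  \item a function assigning to each \(S\) and \(i\), such that \(i\) is an \(n\)-cocycle on \(E(S, i)\), an element \(\eta \in C^{n-1}(S)\) with \(\delta \eta = \varphi_i\) in \(C^n(S)\).
  \end{enumerate}
\end{defi}

\noindent
We would now like to run Milnor's telescope argument \cite{milnor} along the sets \([k] := \{0, \ldots, k\}\). The difficulty is that \(E\) depends on the cocycle. The difference of two primitives must be defined on a set that is itself determined by that difference. The recursion theorem resolves this circularity.

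\begin{lem}
  \label{lem:telescope}
  Let \(n \geq 1\). If \(\nu\) is finitely \(n\)-acyclic and finitely \((n-1)\)-acyclic, then \(\cH^n(\nu; G) = 0\).
\end{lem}

\begin{proof}
  Let \(c \in C^n\) be a cocycle. An index that tracks \(c\) is a cocycle on every finite set. We therefore have a function assigning to each finite \(S\) some \(\tau_S \in C^{n-1}(S)\) with \(\delta \tau_S = c\) on \(S\). The function \((S, \sigma) \mapsto \tau_S(\sigma)\) has stable domain, and so is tracked. Let \(E\) be the function for degree \(n - 1\), which is likewise computable.

  Given a sequence of indices \(d_k\), define
  \[
    S_0 := E([0], d_0), \qquad S_{k+1} := E([k], d_k) \cup E([k+1], d_{k+1}) .
  \]
  From \(k\) and a program for the sequence we can write down, without running that program, a program that computes \(S_k\) and \(S_{k+1}\) and then evaluates \(\tau_{S_{k+1}} - \tau_{S_k}\). By the recursion theorem there is therefore a total computable sequence \(d_k\) such that \(d_k\) tracks \(\tau_{S_{k+1}} - \tau_{S_k} \in C^{n-1}(S_k \cap S_{k+1})\).

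  This difference is a cocycle, and \(E([k], d_k) \subseteq S_k \cap S_{k+1}\). We obtain a sequence \(\eta_k \in C^{n-2}([k])\) with \(\delta \eta_k = \tau_{S_{k+1}} - \tau_{S_k}\) on \([k]\). If \(n \geq 2\), extend \(\eta_k\) by zero to the coherent tuples with an entry greater than \(k\). If \(n = 1\), it is an element of \(G\) and needs no extension. Now put
  \[
    \tau'_k := \tau_{S_k} - \sum_{j < k} \delta \eta_j \;\in\; C^{n-1}([k]) .
  \]
  Then \(\delta \tau'_k = c\) on \([k]\), and \(\tau'_{k+1}\) restricts to \(\tau'_k\). The union of the \(\tau'_k\) is a primitive of \(c\).
\end{proof}

\noindent
Write \(X_k := \nu(D \cap [k])\). Recall that \(\limone_k G^{X_k}\) is the group of sequences of functions \(g_k : X_k \to G\), modulo those of the form \(g_k = f_{k+1} - f_k\) with \(f_k : X_k \to G\).

\begin{lem}
  \label{lem:limone}
  If \(\nu\) is finitely \(1\)-acyclic, then \(\cH^1(\nu; G) \cong \limone_k G^{X_k}\).
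\end{lem}

\begin{proof}
  A sequence \(g\) defines a cocycle \(c_g\) by
  \[
    c_g(e, e') = - c_g(e', e) := \sum_{e \leq k < e'} g_k(x)
  \]
  for codes \(e \leq e'\) of \(x\). If \(g_k = f_{k+1} - f_k\), then \(c_g = \delta f\) where \(f(e) := f_e(\nu(e))\). Conversely, if \(c_g = \delta f\), then \(f_k(x) := f(e) + \sum_{e \leq j < k} g_j(x)\) does not depend on the code \(e \leq k\) of \(x\), and \(g_k = f_{k+1} - f_k\). So we have a well defined injective homomorphism \(\limone_k G^{X_k} \to \cH^1(\nu; G)\).

  For surjectivity, let \(c\) be a cocycle, with primitives \(\tau_k \in C^0([k])\). On \([k]\) the difference \(\tau_k - \tau_{k+1}\) is a \(0\)-cocycle, and so descends to a function \(g_k : X_k \to G\). Putting \(f(e) := \tau_e(e)\), we have for coherent \(e \leq e'\)
  \[
    c(e, e') = \tau_{e'}(e') - \tau_{e'}(e) = \delta f(e, e') + \tau_e(e) - \tau_{e'}(e) = \delta f(e, e') + c_g(e, e') .
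  \]
  Both sides are antisymmetric, so \(c = \delta f + c_g\).
\end{proof}

\section{Rice's theorem in all dimensions}
\label{sec:rice}

Before turning to metric spaces we apply the method in its simplest case. Let \(\mathcal{E}\) be the set of enumerable subsets of \(\NN\), that is, those of the form \(W_e\). It has stable equality by \(\MP\). Each stable subset \(X \subseteq \mathcal{E}\) has a standard numbering, given by \(\nu(e) = W_e\) on \(\{ e \mid W_e \in X \}\).

\begin{thm}
  \label{thm:rice}
  Let \(X \subseteq \mathcal{E}\) be stable and have a least element under inclusion. Then every function \(X \to G\) is constant, and \(\cH^n(\nu; G) = 0\) for all \(n \geq 1\).
\end{thm}

\begin{proof}
  We show that \(\nu\) is finitely \(n\)-acyclic for all \(n \geq 0\). The case \(n = 0\) gives the first claim, and Lemma~\ref{lem:telescope} gives the second.

  Let \(b\) be a code for the least element. Given \(S\) and \(i\), the recursion theorem provides indices \(h(s)\) for \(s \in S\) such that, writing \(F := \{b\} \cup h(S)\),
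  \[
    W_{h(s)} = W_b \cup \{ a \in W_s \mid i \text{ is verified on } F \} .
  \]
  Put \(E(S, i) := S \cup F\), and suppose that \(i\) is a cocycle on this set. If \(i\) were not verified on \(F\), then \(F\) would consist of codes for \(W_b\), and so \(i\) would be verified on \(F\). Hence it is verified, and for each code \(s \in S\) the index \(h(s)\) is a code for the same point.

  For \(n = 0\) this gives \(\varphi_i(s) = \varphi_i(h(s)) = \varphi_i(b)\), as required. For \(n \geq 1\) we extend \(\varphi_i\) linearly to formal sums of tuples and use the prism operator
  \[
    P(e_0, \ldots, e_m) := \sum_{j} (-1)^j (e_0, \ldots, e_j, h(e_j), \ldots, h(e_m)) .
  \]
  It preserves coherence and satisfies \(\partial P + P \partial = h - \mathrm{id}\). Put \(\eta(\sigma) := \varphi_i(b, h \sigma) - \varphi_i(P \sigma)\). The coboundary of the first term is \(\varphi_i \circ h\), because \(i\) is verified on \(F\). That of the second is \(\varphi_i \circ h - \varphi_i\), because \(i\) is a cocycle on \(E(S,i)\). So \(\delta \eta = \varphi_i\).
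\end{proof}

\noindent
As a consequence we get a version of McCord's theorem on finite spaces \cite{mccord}. In particular, Church's thesis puts no general bound on the cohomological dimension of sets.

\begin{cor}
  \label{cor:mccord}
  Assume \(\SC\). For every finite simplicial complex \(K\) there is a stable set \(X_K \subseteq \mathcal{E}\) such that \(H^*(X_K; G)\) is the simplicial cohomology of \(K\).
\end{cor}

\begin{proof}
  Let \(K\) have vertex set \([m]\). Let \(X_K\) consist of the inhabited enumerable sets \(u \subseteq [m]\) all of whose inhabited finite subsets are simplices of \(K\). It is covered by the sets \(U_v := \{ u \mid v \in u \}\). The intersection \(U_{v_0} \cap \cdots \cap U_{v_p}\) is empty unless \(\{v_0, \ldots, v_p\}\) is a simplex, in which case it is stable and has that simplex as its least element. We can therefore apply Lemma~\ref{lem:cech} to \(\sum_v U_v \to X_K\), by Theorem~\ref{thm:rice} and Proposition~\ref{prop:comparison}. The resulting complex is the ordered cochain complex of \(K\).
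\end{proof}

\section{Closed numberings and the vanishing theorem}
\label{sec:closed}

We now isolate what we need from a metric space. A point can be described by enumerating closed sets that contain it, and adding further true information does not spoil the description. The definition is modelled on Schr\"oder's representations by pseudobases \cite{schroeder}.

\begin{defi}
  \label{def:closed}
  A numbering \(\nu : D \to X\) is \emph{closed} if there are subsets \(Z_a \subseteq X\) for \(a \in \NN\) and an enumerable relation \(R \subseteq \NN \times \NN\) such that the following hold for all \(e \in D\).
  \begin{enumerate}
  \item (Soundness) \(\nu(e) \in Z_a\) for all \(a \in W_e\).
  \item (Saturation) If \(W_e \subseteq W_{e'}\) and \(\nu(e) \in Z_a\) for all \(a \in W_{e'}\), then \(e'\) is a code for \(\nu(e)\).
  \item (Closedness) \(\nu(e) \in Z_a\) if and only if \(\neg R(e, a)\).
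  \end{enumerate}
\end{defi}

\noindent
A closed numbering of \(X\) restricts to a closed numbering of any stable subset of \(X\).

\begin{exa}
  \label{exa:metric}
  Assume countable choice, and let \(X\) be a complete metric space with a dense sequence \(q_j\). Put \(Z_{(j,k)} := \{ x \mid d(x, q_j) \leq 2^{-k} \}\). Call \((j,k)\) and \((j',k')\) \emph{separated} if \(d(q_j, q_{j'}) > 2^{-k} + 2^{-k'}\). This relation is enumerable by countable choice and \(\ECT\).

  Let \(e \in D\) when \(W_e\) contains a pair \((j,k)\) for every \(k\), and no two of its elements are separated. This condition is stable by \(\MP\). By completeness it determines a unique point \(\nu(e)\) in \(\bigcap_{a \in W_e} Z_a\), and every point arises in this way by countable choice and \(\ECT\). Soundness and saturation are immediate. Closedness holds when \(R(e, a)\) says that some element of \(W_e\) is separated from \(a\).
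\end{exa}

\begin{exa}
  \label{exa:finitetypes}
  In the effective topos each finite type \(\sigma_1 \to \cdots \to \sigma_k \to \NN\) has a closed numbering. To see this we use the density theorem and the generalised Kreisel--Lacombe--Shoenfield theorem \cite{berger, longleynormann}. Let \(b\) range over tuples of compact elements in the Scott domains for \(\sigma_1, \ldots, \sigma_k\), and let \(t\) range over tuples of computable, effectively total elements. The first theorem says that consistent \(b\) and \(b'\) lie below a common \(t\). The second says that the finite type is isomorphic to the following numbered set. A code is an index of a set \(W_e\) of pairs \((b, m)\), such that every \(t\) lies above some \(b\) that occurs, and pairs with consistent first entries have equal second entries. It denotes the functional that sends \(t\) to \(m\) whenever \((b, m) \in W_e\) and \(b \sqsubseteq t\).

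  Let \(Z_{(b,m)}\) consist of the functionals with value \(m\) at every \(t \sqsupseteq b\). Let \(R(e, (b,m))\) say that some \((b', m') \in W_e\) has \(b'\) consistent with \(b\) and \(m' \neq m\). Soundness is immediate, and saturation and closedness follow from density.
\end{exa}

\noindent
There is now no least element from which our auxiliary programs can start. Instead we settle the elements of \(S\) one at a time. Each settled element leaves behind a closed set, and we record which of the earlier closed sets a later element may still belong to. The graph obtained in this way is chordal, so its clique complex has no higher cohomology. The auxiliary programs map the barycentric subdivision of that complex into the region where the cocycle has been verified.

\begin{lem}
  \label{lem:main}
  Every closed numbering is finitely \(n\)-acyclic for all \(n \geq 1\).
\end{lem}

\begin{proof}
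  Fix \(S\) and \(i\). By a \emph{word} we mean a list of elements of \(S\) without repetitions.

  \emph{The construction.} We describe a procedure that runs in stages, and at each stage \emph{settles} at most one element of \(S\). When \(s\) is settled it is assigned a set \(P_s\) of elements settled earlier. Let \(u_s\) be the set of numbers enumerated into \(W_s\) while \(s\) is still unsettled. So \(u_s\) is finite if \(s\) is settled, and equals \(W_s\) if it never is. For each non empty word \(\alpha\) we define an index \(h(\alpha)\). We put \(h(s) := s\), and for non empty \(\beta\) we require
  \[
    W_{h(s \beta)} = u_s \cup \{ a \in W_{h(\beta)} \mid s \text{ is settled at some stage} \} .
  \]
  These finitely many indices can be computed from an index for the procedure, so by the recursion theorem the procedure may refer to them. We take \(E(S, i)\) to be the set of all of them.

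  For settled \(r\), put \(V_r := \bigcap_{a \in u_r} Z_a\), and say that \(e\) \emph{avoids} \(r\) if \(R(e, a)\) for some \(a \in u_r\). This is semidecidable, and a code \(e\) satisfies \(\nu(e) \in V_r\) if and only if it does not avoid \(r\).

  At stage \(t\), let \(L\) be the set of elements settled so far. We look for \(s \in S \setminus L\) and \(P \subseteq L\) for which the following are confirmed within \(t\) steps of computation.
  \begin{enumerate}
  \item[(a)] If \(r, r' \in P\) and \(r\) was settled before \(r'\), then \(r \in P_{r'}\).
  \item[(b)] For every \(r \in L \setminus P\) and every word \(s \beta\), the index \(h(s \beta)\) avoids \(r\).
  \item[(c)] \(i\) is verified on the set \(F(P, s)\) of all \(h(\alpha s \beta)\), where \(\alpha s \beta\) is a word and the entries of \(\alpha\) lie in \(P\).
  \end{enumerate}
  Here \(\alpha\) and \(\beta\) may be empty. If there is such a pair we take the first one, settle \(s\), and put \(P_s := P\).

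  From now on suppose that \(i\) is a cocycle on \(E(S, i)\). If all entries of \(\alpha\) are settled, then \(W_{h(\alpha s)} = W_s \cup \bigcup_{r \in \alpha} u_r\). Soundness and saturation therefore give the following.
  \begin{enumerate}
  \item[\((\ast)\)] If \(s\) is a code for \(x\), and every entry \(r\) of \(\alpha\) is settled and has \(x \in V_r\), then \(h(\alpha s)\) is a code for \(x\).
  \end{enumerate}

  \emph{Every code in \(S\) is settled.} Suppose that \(s \in S\) is a code for \(x\) and is never settled. As we are aiming at a contradiction, we may form the finite set \(L\) of all elements that are ever settled, and its finite subset \(P := \{ r \in L \mid x \in V_r \}\). Since \(s\) is never settled, \(W_{h(\alpha s \beta)} = W_{h(\alpha s)}\). By \((\ast)\) and saturation, every element of \(F(P, s)\) is thus a code for \(x\). This gives (c), and also (b) by \(\MP\). For (a), suppose that \(r, r' \in P\), that \(r\) was settled first, and that \(r \notin P_{r'}\). By (b) for \(r'\), the index \(h(r' s)\) avoids \(r\). But it is a code for \(x \in V_r\), which is impossible. So all three conditions hold, and at a sufficiently late stage an element outside \(L\) is settled, a contradiction.

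  \emph{Cliques.} Call a non empty finite set \(A\) of settled elements a \emph{clique} if \(r \in P_s\) whenever \(r, s \in A\) and \(r\) was settled before \(s\). Non empty finite subsets of cliques are cliques. We write \(h(A)\) for the value of \(h\) on the word listing \(A\) in order of settlement. We have the following.
  \begin{enumerate}
  \item[(i)] \(P_s \cup \{s\}\) is a clique, and contains every clique whose last element is \(s\).
  \item[(ii)] If \(A\) is a clique and \(s \in A\), then \(h(A) \in F(P_s, s)\).
  \item[(iii)] A non empty finite set \(A \subseteq S\) of codes for \(x\) is a clique, and \(h(A)\) is a code for \(x\).
  \end{enumerate}
  The first two follow from (a) and the definitions. For (iii), each \(r \in A\) is settled, and \(x \in V_r\) by soundness. So no \(s \in A\) avoids \(r\), and (b) with \(\beta\) empty shows that \(A\) is a clique. The last claim is then an instance of \((\ast)\).

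  \emph{Subdivision.} Let \(\sigma = (e_0, \ldots, e_m)\) be a tuple with set of entries \(|\sigma|\). We recall the barycentric subdivision \(\sd \sigma\) and the associated homotopy \(T \sigma\), which are formal sums of tuples of non empty subsets of \(|\sigma|\). Put \(\iota \sigma := (\{e_0\}, \ldots, \{e_m\})\), and write \(A * {-}\) for the operation of prefixing \(A\). For \(m = 0\) let \(\sd \sigma := \iota \sigma\) and \(T \sigma := 0\). For \(m > 0\) let
  \[
    \sd \sigma := |\sigma| * \sd \partial \sigma, \qquad
    T \sigma := |\sigma| * (\sd \sigma - \iota \sigma - T \partial \sigma) .
  \]
  The usual induction gives \(\partial \sd = \sd \partial\) and \(\partial T + T \partial = \sd - \iota\).

  Every tuple occurring in \(\sd \sigma\) is a decreasing chain of sets, and so its entries have a common element \(s\). If \(|\sigma|\) is a clique, then by (ii) \(h\) sends this tuple into \(F(P_s, s)\), where \(i\) is verified. Hence
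  \[
    c(\rho) := \varphi_i(h \sd \rho)
  \]
  is defined for all \((n+1)\)-tuples \(\rho\) spanning a clique. For the same reason, and because \(\sd\) commutes with \(\partial\), it satisfies the cocycle identity on all \((n+2)\)-tuples spanning a clique.

  \emph{A primitive on the cliques.} We define \(\theta\) on \(n\)-tuples spanning a clique, with \(\delta \theta = c\), by recursion on the stages. When \(s\) is settled, all new cliques lie in the clique \(Q := P_s \cup \{s\}\), by (i). On tuples from \(Q\) the cochain \(\theta_0(\sigma) := c(s, \sigma)\) is a primitive of \(c\). If \(P_s\) is empty we take \(\theta := \theta_0\) on \(Q\). Otherwise \(\theta - \theta_0\) is a cocycle on the tuples from \(P_s\). Let \(p : Q \to P_s\) be the retraction sending \(s\) to \(\min P_s\), and define \(\theta\) on \(Q\) to be \(\theta_0 + (\theta - \theta_0) \circ p\). This is a primitive of \(c\) on \(Q\), and agrees with the earlier definition on \(P_s\).

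  \emph{A primitive on \(S\).} If \(\sigma\) is a coherent tuple from \(S\), then by (iii) it spans a clique, and \(h T \sigma\) is a sum of coherent tuples from \(E(S, i)\). We may therefore define \(\eta \in C^{n-1}(S)\) by \(\eta(\sigma) := \theta(\sigma) - \varphi_i(h T \sigma)\). For a coherent \((n+1)\)-tuple \(\rho\) from \(S\) we have
  \[
    \delta \eta(\rho) = \varphi_i(h \sd \rho) - \varphi_i(h T \partial \rho)
    = \varphi_i(h \iota \rho) + \varphi_i(\partial h T \rho) = \varphi_i(\rho) ,
  \]
  since \(h \iota \rho = \rho\) and \(i\) is a cocycle on \(E(S, i)\). No choices were made, so \(E(S,i)\) and \(\eta\) are functions of \(S\) and \(i\).
\end{proof}

\begin{thm}
  \label{thm:vanishing}
  Let \(\nu\) be a closed numbering of \(X\), and let \(G\) be a countable abelian group. Then
  \[
    \cH^1(\nu; G) \cong \limone_k G^{X_k}
    \qquad\text{and}\qquad
    \cH^n(\nu; G) = 0 \quad\text{for all } n \geq 2 .
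  \]
  Under \(\SC\) the same holds for \(H^n(X; G)\). In particular it holds when \(X\) is a stable subset of a complete separable metric space.
\end{thm}

\begin{proof}
  Combine Lemma~\ref{lem:main} with Lemmas~\ref{lem:limone} and~\ref{lem:telescope}. The remaining claims follow from Proposition~\ref{prop:comparison} and Example~\ref{exa:metric}.
\end{proof}

\noindent
By Remark~\ref{rem:eff} and Example~\ref{exa:finitetypes}, it follows that in the effective topos \(\operatorname{Ext}^n(\ZZ[X], G) = 0\) for \(n \geq 2\) whenever \(X\) is a complete separable metric space or a finite type. In HoTT we can also pass from Eilenberg--Mac Lane spaces to more general codomains. We call a map into a pointed type \emph{null} if it is merely equal to the constant map at the base point.

\begin{cor}
  \label{cor:postnikov}
  Assume \(\SC\), and let \(X\) have a closed numbering. Let \(A\) be a pointed \(m\)-type such that \(\pi_n A\) is countable for all \(n \geq 2\). A map \(f : X \to A\) is null if and only if its composite with \(A \to \|A\|_1\) is null. In particular, if \(A\) is simply connected then every map \(X \to A\) is null.
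\end{cor}

\begin{proof}
  Let \(n \geq 2\), and suppose that \(X \to \|A\|_{n-1}\) is null. Then \(X \to \|A\|_n\) factors through the fibre of \(\|A\|_n \to \|A\|_{n-1}\) over the base point. This fibre is \(K(\pi_n A, n)\), so the map is null by Theorem~\ref{thm:vanishing}. By induction \(f\) is null. The converse is trivial.
\end{proof}

\section{A discontinuous family of torsors}
\label{sec:failure}

It remains to show that the \(\limone\) group does not vanish. In this section \(G\) is a countable group, not necessarily abelian and written multiplicatively, with an element \(\gamma \neq 1\).

We write \(\RR\) for the Cauchy reals, with the following numbering. A code is an index \(e\) of a total sequence of rationals satisfying \(|\varphi_e(l) - \varphi_e(l')| \leq 2^{-l} + 2^{-l'}\), and \(\nu(e)\) is its limit. As before \(\RR_k\) is the set of reals with a code at most \(k\). We realise the generic convergent sequence as the stable subset
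\[
  \Ninf := \{ x \in \RR \mid \neg\neg (x = 0 \vee \exists n \,.\, x = 2^{-n}) \} ,
\]
and write \(Y_m := \{ x \in \Ninf \mid x \leq 2^{-m} \}\) for its tails.

Divide \(\NN\) into consecutive blocks \(I_0, I_1, \ldots\), where \(I_j\) has \(j + 2\) elements. Note that \(\min I_j \geq j\). Fix a computable function \(\pi : \NN \to \NN\) that takes every value infinitely often. The point of the next lemma is that a block is too large for \(j + 1\) programs to occupy all of it.

\begin{lem}
  \label{lem:labels}
  There is a sequence of functions \(g_j : \RR_j \to G\) with the following properties.
  \begin{enumerate}
  \item \label{it:trivial} If \(x \in \RR_j\) is \(0\), or is \(2^{-n}\) with \(n \notin I_j\), then \(g_j(x) = 1\).
  \item \label{it:fresh} If \(\varphi_{\pi(j)}\) is total with values in \(G\), then we can compute from \(j\) an element \(n_j \in I_j\) such that, if \(2^{-n_j} \in \RR_j\), then \(g_j(2^{-n_j}) = \varphi_{\pi(j)}(n_j)\).
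  \end{enumerate}
\end{lem}

\begin{proof}
  For each \(j\) we run a procedure that maintains a finite family of disjoint closed intervals with rational or infinite endpoints, some of them labelled by elements of \(G\). Initially the family consists of the points \(2^{-n}\) for \(n \in I_j\), which are unlabelled, and the two intervals \((-\infty, 2^{-\max I_j - 1}]\) and \([2^{-\min I_j + 1}, \infty)\), both labelled \(1\).

  At stage \(t\) we look for an untreated \(e \leq j\) and some \(l \leq t\) such that \(\varphi_e(l)\) converges within \(t\) steps and the interval
  \[
    J := [\varphi_e(l) - 2^{-l}, \varphi_e(l) + 2^{-l}]
  \]
  is shorter than every gap in the family. We take the first such pair, if there is one, and \emph{treat} \(e\) as follows. The interval \(J\) meets at most one member of the family. If it meets none, we add it with label \(1\). Otherwise we replace the member it meets by the union of that member with \(J\), keeping its label. If the member was an unlabelled point \(2^{-n}\), we now label it. The label is \(\varphi_{\pi(j)}(n)\) if this converges within \(t\) steps to an element of \(G\), and is \(1\) otherwise.

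  The family changes at most \(j + 1\) times, so by \(\MP\) every code \(e \leq j\) is eventually treated. From then on \(\nu(e)\) lies in a labelled member. Members only grow, remain disjoint, and never change their labels. We can therefore define \(g_j(x)\), for \(x \in \RR_j\), to be the label of the member that eventually contains \(x\). The two unbounded intervals ensure (\ref{it:trivial}).

  For (\ref{it:fresh}), run the procedure up to a stage by which \(\varphi_{\pi(j)}\) has converged on all of \(I_j\). At most \(j + 1\) of the \(j + 2\) points have been labelled, and we let \(2^{-n_j}\) be the first of the others. If it ever receives a label, that label is \(\varphi_{\pi(j)}(n_j)\).
\end{proof}

\begin{thm}
  \label{thm:failure}
  There is a family \(\mathcal{T}\) of \(G\)-torsors over \(\RR\) that has no section over any \(Y_m\).
\end{thm}

\begin{proof}
  For \(x \in \RR\), the set of \(k\) with \(x \in \RR_k\) is inhabited and upwards closed. Let \(\mathcal{T}_x\) consist of the families \(a_k \in G\), indexed by this set, such that \(a_{k+1} = g_k(x) a_k\). Evaluation at any one index is a bijection with \(G\), so \(\mathcal{T}_x\) is a torsor under right multiplication.

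  Suppose that we have a section over \(Y_m\), that is, functions \(f_k : Y_m \cap \RR_k \to G\) with \(f_{k+1} = g_k f_k\). By Lemma~\ref{lem:labels}(\ref{it:trivial}) the value \(f_k(0)\) does not depend on \(k\), and after multiplying on the right we may assume it is \(1\). Similarly, if \(n \geq m\) lies in \(I_j\), then \(f_l(2^{-n})\) has the same value \(\tau(n)\) for all \(l > j\) at which it is defined, and
  \begin{equation}
    \label{eq:jump}
    \tau(n) = g_j(2^{-n}) \, f_k(2^{-n}) \qquad \text{whenever } k \leq j \text{ and } 2^{-n} \in \RR_k .
  \end{equation}
  Put \(\tau(n) := 1\) for \(n < m\). Let \(i\) track the total function \(n \mapsto \tau(n) \gamma^{-1}\). Let \(p\) track the function \(k \mapsto f_k(\nu(k))\) on the stable set of codes for points of \(Y_m\).

  By the recursion theorem there is an index \(k\) that behaves as follows on input \(l\). It runs \(\varphi_p(k)\) for \(l\) steps, and outputs \(0\) unless this computation has halted with value \(1 \in G\). If it has, say at step \(t \leq l\), then it finds the least \(j \geq \max(k, t, m)\) with \(\pi(j) = i\), and outputs \(2^{-n_j}\).

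  If \(\varphi_p(k)\) never halted with value \(1\), then \(k\) would be a code for \(0\), giving \(\varphi_p(k) = f_k(0) = 1\). So by \(\MP\) it does halt with value \(1\), at some step \(t\). Since \(n_j \geq j \geq t\), the index \(k\) is then a code for \(x := 2^{-n_j}\). We have \(x \in Y_m\) and \(k \leq j\). By Lemma~\ref{lem:labels}(\ref{it:fresh}), \(g_j(x) = \tau(n_j) \gamma^{-1}\), and so \(f_k(x) = \gamma\) by \eqref{eq:jump}. But \(f_k(x) = \varphi_p(k) = 1\), a contradiction.
\end{proof}

\begin{rem}
  For \(G = \ZZ/2\) we get a family of two element sets that is not constant on any neighbourhood of \(0\), in \(\RR\) or in \(\Ninf\). For \(G = \ZZ\) we get a map into the circle \(K(\ZZ, 1)\) with the same property. Since we used only \(\MP\) and \(\ECT\), these families of torsors exist in the model of \cite[Section 6]{swan}. In particular, those two axioms refute the statement \(H^1(\Ninf; \ZZ) = 0\), which is a theorem of synthetic Stone duality \cite{ssd}.
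\end{rem}

\noindent
We say that a point \(x\) of a metric space is \emph{non isolated} if every ball around \(x\) contains a point at positive distance from \(x\).

\begin{cor}
  \label{cor:failure}
  Assume countable choice. Let \(X\) be a stable subset of a complete metric space, and let \(x\) be a non isolated point of \(X\). Then there is a family of \(G\)-torsors over \(X\) that has no section over any ball around \(x\).
\end{cor}

\begin{proof}
  Choose points converging to \(x\) and pass to a subsequence \(x_n\) whose distances \(\rho_n := d(x_n, x)\) satisfy \(0 < \rho_{n+1} < \rho_n / 2\). Define \(r : X \to \RR\) by
  \[
    r(z) := \sum_{n} 2^{-n-1} \max\Bigl(0, \min\Bigl(1, \frac{d(z, x) - \rho_{n+1}}{\rho_n - \rho_{n+1}}\Bigr)\Bigr) ,
  \]
  so that \(r(x_n) = 2^{-n}\) and \(r(x) = 0\). For \(y \in \Ninf\) we can decide for each \(n\) whether \(y = 2^{-n}\). Let \(s(y)\) be the limit of the sequence whose \(l\)th term is \(x_n\) if \(y = 2^{-n}\) with \(n < l\), and is \(x_l\) otherwise. Then \(s(2^{-n}) = x_n\) and \(s(0) = x\). By stability, \(s(y) \in X\) and \(r(s(y)) = y\) for all \(y\), and \(d(s(y), x) \leq \rho_m\) for \(y \in Y_m\). A section of \(r^* \mathcal{T}\) over a ball around \(x\) would thus pull back along \(s\) to a section of \(\mathcal{T}\) over some \(Y_m\).
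\end{proof}

\noindent
Call a map from a metric space to a type \emph{locally constant} if every point has a ball around it on which the map is merely equal to a constant map.

\begin{cor}
  Assume \(\SC\). Let \(X\) be a complete separable metric space with a non isolated point, and let \(G\) be a non zero countable abelian group. Then every map \(X \to K(G, n)\) is locally constant if and only if \(n \neq 1\).
\end{cor}

\begin{proof}
  For \(n = 0\) this is the continuity theorem; see \cite[Chapter 7]{troelstravandalen} for a proof from extended Church's thesis and Markov's principle. For \(n = 1\) it is Corollary~\ref{cor:failure}, since \(K(G,1)\) is the type of \(G\)-torsors. For \(n \geq 2\) every map is null by Theorem~\ref{thm:vanishing}.
\end{proof}

\section{A remark on double negation stability}
\label{sec:stability}

Theorem~\ref{thm:vanishing} applies to every stable subset of a complete separable metric space, however complicated its definition. The restriction to stable subsets is necessary, even when the space is discrete.

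\begin{prop}
  Assume \(\SC\). For each \(n \geq 1\) there is a subset \(Y \subseteq \NN\), which is a union of \(n + 1\) stable subsets, such that \(H^n(Y; \ZZ) \neq 0\).
\end{prop}

\begin{proof}
  Read a number \(m\) as a tuple \((e_0, \ldots, e_n)\), and read outputs of programs as integers. Let \(U_i\) be the set of \(m\) for which it is \emph{not} the case that \(\varphi_{e_i}(m)\) diverges while \(\varphi_{e_j}(m)\) converges for all \(j < i\). Put \(Y := \bigcup_i U_i\). By \(\MP\), the intersection \(U\) of all the \(U_i\) is the set on which all \(n + 1\) computations converge.

  We apply Lemma~\ref{lem:cech} to \(\sum_i U_i \to Y\) and pass, as usual, to alternating cochains. This identifies \(H^n(Y; \ZZ)\) with the quotient of \(\ZZ^U\) by the sums \(\sum_i f_i\), where \(f_i\) is defined on \(\bigcap_{j \neq i} U_j\). Suppose that \(f(m) := 1 + \sum_i \varphi_{e_i}(m)\) is such a sum. Let \(e_i\) track \(f_i\), and put \(m := (e_0, \ldots, e_n)\). If \(\varphi_{e_i}(m)\) were the first of the computations to diverge, then \(m\) would lie in the domain of \(f_i\), and so it would converge. Hence \(m \in U\), and \(f(m) = 1 + \sum_i f_i(m) = 1 + f(m)\), a contradiction.
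\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Under Church's thesis and stable choice, the cohomology of a metric space is governed by the sizes of the programs that compute its points. Every class of positive degree becomes trivial on each of the sets \(X_k\). In degrees above one these trivialisations can always be made compatible. In degree one they cannot, and the obstruction is already present on a single convergent sequence. Non Hausdorff spaces behave quite differently, and by Corollary~\ref{cor:mccord} they exhibit the cohomology of every finite complex.

We have only considered constant countable coefficients, and Corollary~\ref{cor:postnikov} only covers truncated codomains. We do not know whether the vanishing theorem holds with real coefficients, or whether the same axioms imply that every map from a complete separable metric space to the higher inductive \(2\)-sphere is null.

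\end{document}
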